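\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{A Short Proof of Bootstrapping of Hitting Sets\\ for Algebraic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grid with $(s+1)^n$ points is a hitting set for all $n$-variate polynomials of degree $s$. Kumar, Saptharishi and Tengse (SODA 2019, Theory of Computing 2023) showed that a slight improvement on the grid would almost completely derandomize polynomial identity testing. If, for some constants $n$ and $\epsilon>0$, the $n$-variate formulas of size and degree $s$ have explicit hitting sets of size $s^{n-\epsilon}$, then the $s$-variate ones have explicit hitting sets of size $s^{\exp(\exp(O(\log^* s)))}$. The same holds for algebraic branching programs and for circuits.

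We give a short, self-contained proof of this theorem, for all three models and in every characteristic. The original three-stage recursion on hitting sets is replaced by a single variable reduction, which follows directly from the hypothesis and is repeated until the number of variables is constant. The proof also gives the better bound $s^{\exp(O(\log^* s))}$.
\end{abstract}

\section{Introduction}

An algebraic circuit builds a polynomial from variables and field constants by additions and multiplications. Two basic problems about circuits, and about restricted models such as formulas and algebraic branching programs (ABPs), are to exhibit explicit polynomials that they cannot compute efficiently, and to decide deterministically whether a given computation yields the zero polynomial. Progress on either problem can be converted into progress on the other. This paper simplifies the proof of a striking consequence of that connection.

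\subsection{Polynomial identity testing}

A \emph{hitting set} for a class of polynomials in $\F[x_1,\dots,x_m]$ is a set $H\subseteq\F^m$ on which no nonzero member of the class vanishes identically. Constructing one amounts to blackbox polynomial identity testing (PIT) for the class. We speak of \emph{explicit} hitting sets of size $T(s)$ if a deterministic algorithm, given $s$, lists such a set with at most $T(s)$ points in time $\poly(T(s))$.

The trivial hitting set is given by the following standard fact. It follows by induction on $m$ from the bound on the number of roots of a univariate polynomial.

\begin{lemma}[Polynomial Identity Lemma]\label{lem:grid}
If $A\subseteq\F$ and $|A|>d$, then $A^m$ is a hitting set for the $m$-variate polynomials of degree at most $d$.
\end{lemma}

Heintz and Schnorr~\cite{HS80} and Agrawal~\cite{Agr05} noted that hitting sets give lower bounds: a nonzero polynomial that vanishes on $H$ can be found by linear algebra, and it lies outside the class. In the other direction, Kabanets and Impagliazzo~\cite{KI04} showed that the generator of Nisan and Wigderson~\cite{NW94}, applied to a hard polynomial, reduces the number of variables of a small circuit while keeping it nonzero.

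\subsection{Bootstrapping}

Agrawal, Ghosh and Saxena~\cite{AGS19} discovered that alternating between these two implications turns a weak hitting set into a strong one. From hitting sets of size $s^{n^{1/2-\delta}}$ for $n$-variate circuits of size and degree $s$, they obtained hitting sets of size $s^{\exp(\exp(O(\log^*s)))}$ for $s$-variate circuits. Here $\log^*s$ is the number of times the logarithm must be applied to $s$ to reach a value at most $1$. Kumar, Saptharishi and Tengse~\cite{KST23} reached the same conclusion from hitting sets of size $s^{n-\epsilon}$, and extended it to formulas and ABPs. We prove their main theorem with one exponential removed from the bound.

\begin{theorem}[Bootstrapping for formulas, ABPs and circuits]\label{thm:main}
Fix one of the three models: formulas, ABPs or circuits. Let $\epsilon>0$ and $n\ge2$ be constants. Assume that for all large $s$ the $n$-variate polynomials of size and degree at most $s$ have an explicit hitting set of size $s^{n-\epsilon}$. Then for all large $s$ the $s$-variate polynomials of size and degree at most $s$ have an explicit hitting set of size $s^{\exp(O(\log^*s))}$.
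\end{theorem}

For circuits in characteristic zero more is known: Guo, Kumar, Saptharishi and Solomon~\cite{GKSS22} obtain hitting sets of size $\poly(s)$. They use a different generator, whose analysis rebuilds the hard polynomial one homogeneous component at a time, and their argument does not cover formulas, ABPs or small characteristic. For circuits in positive characteristic, Andrews~\cite{And20} derives the bound $s^{\exp(\exp(O(\log^*s)))}$ from constant-variate lower bounds, using the bootstrapping theorem as an ingredient. To our knowledge the bound in Theorem~\ref{thm:main} has not appeared before for formulas, for ABPs, or in small characteristic. Our main purpose, however, is the simpler proof.

\subsection{Proof overview}

The whole construction is the repetition of one reduction:
\[
 m \text{ variables, size and degree } s
 \quad\longrightarrow\quad
 c\log^2 m \text{ variables, size and degree } s^c ,
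\]
where $c$ depends only on $n$ and $\epsilon$. After $O(\log^*s)$ rounds a constant number of variables remain, and we evaluate on a grid. The reduction is proved in two steps.

\begin{itemize}
\item \textbf{A hard polynomial in the desired number of variables.} Let $H\subseteq\F^n$ be a hitting set from the hypothesis. We map it into $\F^k$ by the Kronecker map $\kappa(\vu)=(u_i^{b^j})_{i,j}$ and take a polynomial $Q$ of individual degree less than $b$ that vanishes on the image. The choice of the base $b$ controls $k$. We show that there is no small nonzero $R$ with $R(\vz,Q(\vz))=0$. Indeed, for such an $R$ the polynomial $R(\kappa(\vu),0)$ is small and vanishes on $H$, which is a contradiction unless it is identically zero. To deal with that possibility we move along a line towards a point where $R$ is nonzero, and take the lowest nonzero coefficient along this line.

\item \textbf{Variable reduction.} We use $Q$, with $k=\Theta(\log m)$, in the Nisan--Wigderson generator. If the generator sent a small nonzero polynomial to zero, the usual hybrid argument would produce exactly such an $R$.
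\end{itemize}

\paragraph{Why is a saving of $\epsilon$ enough?}
If the exponents produced by $\kappa$ range up to $d$, then $Q$ has $d^n$ coefficients. Substituting $\kappa$ into a formula multiplies its size by about $d$, since formulas cannot square repeatedly. So we need a hitting set with fewer than $d^n$ points for size $d\cdot\poly(s)$. The grid just fails to provide this, whereas $(d\cdot\poly(s))^{n-\epsilon}<d^n$ as soon as $d$ is a large enough power of $s$.

\paragraph{Similarities and differences with earlier proofs.}
In~\cite{KST23}, each hard polynomial is made from the hitting set built in the previous stage. That hitting set must already be good enough for the next stage, so the exponent is first lowered from $n-\epsilon$ to a small fraction of the number of variables, then to its fourth root, and only then does the main iteration begin. Each of the three stages has its own design and its own parameters. The main iteration uses the previous hitting set twice, once for hardness and once to test the reduced polynomial. This squares the exponent in each round and causes the double exponential. In our proof every hard polynomial comes straight from the hypothesis. There are no preparatory stages and no intermediate hitting sets, there is one choice of parameters, and each round multiplies the exponent by a constant.

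Most of the ingredients are known. The design and the hybrid argument are those of~\cite{NW94,KI04}. Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW16} used hardness of multiples as a substitute for closure under factoring. From~\cite{KST23} we take the key observation that vanishing on a hitting set is inherited by multiples, together with the device of extracting a lowest coefficient by interpolation. Kronecker substitution is used to trade degree for variables in~\cite{GKSS22,And20}. In a uniform setting, Andrews, Kush and Tell~\cite{AKT25} compose Kabanets--Impagliazzo generators obtained by encoding hard data in fewer and fewer variables. Passing to the lowest-order term of a perturbation is a familiar step in border complexity; see, e.g.,~\cite{Bur04,AF22}.

What we add is Lemma~\ref{lem:hard}, which carries the observation of~\cite{KST23} through the Kronecker map. In characteristic zero a similar statement could be derived from the theorems on closure under factoring for circuits~\cite{Kal89}, ABPs~\cite{ST20} and formulas~\cite{BKRRSS25}. Our argument uses none of them.

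\section{Preliminaries}

\subsection*{Notation}

\begin{itemize}\itemsep0pt
\item We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. Boldface letters denote tuples, and $\vy|_S$ is the subtuple of $\vy$ indexed by $S$. The \emph{individual degree} of a polynomial is its largest degree in a single variable.
\item The field $\F$ is infinite and has arbitrary characteristic. This is no restriction: $x^q-x$ vanishes on all of $\F_q$, so the hypothesis of Theorem~\ref{thm:main} cannot hold over a finite field, and one works over its algebraic closure instead.
\item Running times count field operations at unit cost, with a fixed sequence of distinct field elements available. Over $\mathbb{Q}$ one may count bit operations instead, in both the hypothesis and the conclusion; see Section~\ref{sec:finer}.
\end{itemize}

\subsection{Algebraic models of computation}

A \emph{circuit} is a directed acyclic graph whose leaves carry variables or constants and whose other nodes are sums or products of fan-in two. Its size is its number of nodes. A \emph{formula} is a circuit whose graph is a tree, and its size is its number of leaves. An \emph{ABP} is a directed acyclic graph with a source and a sink, whose edges carry variables or constants. It computes the sum, over all source-to-sink paths, of the product of the labels on the path, and its size is its number of edges. One of these models is fixed from now on.

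\begin{definition}
The \emph{cost} of a polynomial is the larger of its degree and the least size of a computation of it. We write $\C(m,s)$ for the class of $m$-variate polynomials of cost at most $s$.
\end{definition}

Variables and constants have cost $1$. Beyond this we use only the following properties, which are a variant of the axioms for natural models in~\cite{KST23}.

\begin{observation}\label{obs:cost}
The following hold, with absolute implied constants.
\begin{enumerate}\itemsep0pt
\item[(a)] A polynomial with at most $N$ monomials and degree at most $d$, where $N,d\geq1$, has cost $O(Nd)$.
\item[(b)] $\cost(P(g_1,\dots,g_m))\le\cost(P)\cdot\max_i\cost(g_i)$.
\item[(c)] A linear combination of $N$ polynomials of cost at most $s$ has cost $O(Ns)$.
\item[(d)] A polynomial in at most $j$ variables with individual degree less than $b$ has cost $O(b^{2j})$.
\end{enumerate}
\end{observation}

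\begin{proof}
For (a), compute the monomials separately and add them. For (b), replace each leaf or edge labeled $x_i$ by a computation of $g_i$; both the size and the degree at most multiply. Part (c) is (a) and (b) applied to a linear form. Part (d) follows from (a), as there are at most $b^j$ monomials and the degree is at most $j(b-1)\le b^j$.
\end{proof}

\begin{remark}
In~\cite{KST23} the edges of an ABP may carry affine forms. An ABP in our sense is also one in that sense, of the same size, and an $s$-variate ABP of size $s$ in that sense has size $O(s^2)$ in ours. Hence Theorem~\ref{thm:main} for our convention implies it for theirs. Likewise one may measure circuits by their wires, since a constant factor in the size is absorbed by halving $\epsilon$.
\end{remark}

\subsection{Combinatorial designs}

\begin{lemma}[Nisan and Wigderson~\cite{NW94}]\label{lem:design}
Let $k,r,m$ be positive integers with $m\le2^r$ and $r\le k$. In time $\poly(m,k)$ one can construct $k$-element sets $S_1,\dots,S_m\subseteq[\ell]$, where $\ell\le2k^2$, such that $|S_i\cap S_j|<r$ whenever $i\ne j$.
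\end{lemma}

\begin{proof}
Take a prime $p$ with $k\le p\le 2k$, and identify $[\ell]$ with $[k]\times\F_p$. There are $p^r\ge m$ univariate polynomials of degree less than $r$ over $\F_p$. Choose $m$ of them and let $S_1,\dots,S_m$ be their graphs over $[k]$. Two of these polynomials agree at fewer than $r$ points.
\end{proof}

\section{Bootstrapping hitting sets}

In this section we assume the hypothesis of Theorem~\ref{thm:main}, and we fix the constants
\[
 a=\lceil 9n/\epsilon\rceil ,\qquad c=8a^2n^2 .
\]
``Large'' means larger than a constant that depends only on the hypothesis. The first lemma below is used to prove the second, and the theorem follows from the second.

\begin{lemma}[Hard polynomials]\label{lem:hard}
Let $b\ge2$ and $r\ge1$ be integers such that $D=b^r$ is large, and let $k=anr$. In time $\poly(D)$ one can compute the coefficients of a $k$-variate polynomial $Q$, of individual degree less than $b$, such that
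\[
 R(\vz,Q(\vz))\ne0\qquad\text{for every nonzero } R\in\C(k+1,D^4).
\]
\end{lemma}

\begin{lemma}[Variable reduction]\label{lem:reduce}
Let $s$ be large and $2\le m\le s$. In time $\poly(s)$ one can compute a polynomial map $G:\F^\ell\to\F^m$ with $\ell\le c\log^2m$, each coordinate written as a sum of monomials, such that for every nonzero $P\in\C(m,s)$ the composition $P\circ G$ is a nonzero member of $\C(\ell,s^c)$.
\end{lemma}

We first deduce the theorem, and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi(x)=c\log^2x$, which is increasing for $x\geq 1$. Fix a constant $M\ge2$ such that $\varphi(x)\le x$ and $\varphi(\varphi(x))\le\log x$ for all $x>M$. Put $m_0=s$ and $s_i=s^{c^i}$. As long as $m_i>M$, apply Lemma~\ref{lem:reduce} to $(m_i,s_i)$ to get a map $G_{i+1}:\F^{m_{i+1}}\to\F^{m_i}$ with $m_{i+1}\le\varphi(m_i)$. The lemma applies because $m_i\le m_0\le s_i$. Two consecutive rounds give $m_{i+2}\le\log m_i$, so the process stops after $L\le2\log^*s$ rounds, with $m_L\le M$.

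Let $\Gamma=G_1\circ\dots\circ G_L$. If $P\in\C(s,s)$ is nonzero, then $P\circ\Gamma$ is a nonzero member of $\C(m_L,s_L)$. By Lemma~\ref{lem:grid}, for any $A\subseteq\F$ with $|A|=s_L+1$, the set $\Gamma(A^{m_L})$ is therefore a hitting set for $\C(s,s)$. Its size is at most
\[
 (s_L+1)^M\le s^{2Mc^{2\log^*s}}=s^{\exp(O(\log^*s))}.
\]
Computing the maps $G_i$ and applying them in turn to each grid point takes time $\poly(s_L)$, so the hitting set is explicit.
\end{proof}

\subsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
\textbf{Constructing $Q$.}
Let $H$ be the hitting set for $\C(n,D^{a+9})$ given by the hypothesis. Since $a\epsilon\ge9n$,
\begin{equation}\label{eq:count}
 |H|\le D^{(a+9)(n-\epsilon)}<D^{an}=b^k .
\end{equation}
Define the Kronecker map $\kappa:\F^n\to\F^k$ by
\[
 \kappa(\vu)=\bigl(u_i^{b^j}\bigr)_{i\in[n],\ 0\le j<ar}.
\]
Its coordinates are monomials of degree less than $b^{ar}=D^a$. A $k$-variate polynomial of individual degree less than $b$ has $b^k$ coefficients. By~\eqref{eq:count}, some nonzero such polynomial $Q$ vanishes on $\kappa(H)$, and we find one in time $\poly(D)$ by solving a homogeneous linear system. By uniqueness of base-$b$ expansions, substituting $\kappa$ sends distinct monomials of $Q$ to distinct monomials. Thus $Q(\kappa(\vu))$ is a nonzero polynomial that vanishes on $H$.

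\medskip\noindent
\textbf{From a relation to a polynomial vanishing on $H$.}
Suppose that $R(\vz,Q(\vz))=0$ for some nonzero $R(\vz,w)\in\C(k+1,D^4)$. Dividing by $w-Q(\vz)$, which is monic in $w$, gives
\begin{equation}\label{eq:factor}
 R(\vz,w)=(w-Q(\vz))\cdot U(\vz,w)
\end{equation}
for some polynomial $U$. Choose a point $(\vv,\beta)\in\F^k\times\F$ with $R(\vv,\beta)\ne0$, let $t$ be a new variable, and substitute
\[
 \vz=(1-t)\,\kappa(\vu)+t\,\vv,\qquad w=t\beta
\]
in~\eqref{eq:factor}. The left side becomes a polynomial $F(\vu,t)$, which is nonzero because $F(\vu,1)=R(\vv,\beta)$. Let $f(\vu)\neq0$ be the coefficient of the lowest power of $t$ that occurs in $F$. As $\F[\vu]$ is an integral domain, $f$ is the product of the lowest nonzero coefficients of the two factors on the right. For the first factor this is its value at $t=0$, namely $-Q(\kappa(\vu))\neq0$. Hence $f$ is a multiple of $Q(\kappa(\vu))$, and so it vanishes on $H$.

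\medskip\noindent
\textbf{The cost of $f$.}
For each $\lambda\in\F$, the polynomial $F(\vu,\lambda)$ is obtained from $R$ by substituting polynomials with at most two monomials and degree at most $D^a$. By Observation~\ref{obs:cost}(a,b) it has cost $O(D^{a+4})$. The degree of $F$ in $t$ is at most $\deg R\le D^4$, so by interpolation $f$ is a linear combination of $D^4+1$ of these polynomials. By Observation~\ref{obs:cost}(c), $f$ has cost $O(D^{a+8})$, which is at most $D^{a+9}$ for large $D$. So $f$ is a nonzero member of $\C(n,D^{a+9})$ that vanishes on $H$, contradicting the choice of $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
\textbf{Constructing $G$.}
Put $r=\lceil\log m\rceil$, $b=\lceil s^{1/r}\rceil\geq2$, $D=b^r$ and $k=anr$. Then
\[
 s\le D\le2^rs\le2ms\le s^3 .
\]
Take $Q$ from Lemma~\ref{lem:hard} and $S_1,\dots,S_m\subseteq[\ell]$ from Lemma~\ref{lem:design}, and let
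\[
 G(\vy)=\bigl(Q(\vy|_{S_1}),\dots,Q(\vy|_{S_m})\bigr).
\]
This takes time $\poly(s)$, and $\ell\le2k^2\le c\log^2m$ because $r\le2\log m$. Let $P\in\C(m,s)$ be nonzero. By Observation~\ref{obs:cost}(b,d), the cost of $P\circ G$ is $O(sb^{2k})=O(s^{6an+1})$, which is at most $s^c$ for large $s$.

\medskip\noindent
\textbf{The hybrid argument.}
Suppose that $P\circ G=0$. For $0\le i\le m$ let
\[
 P_i=P\bigl(Q(\vy|_{S_1}),\dots,Q(\vy|_{S_i}),x_{i+1},\dots,x_m\bigr).
\]
Since $P_0\ne0$ and $P_m=0$, there is an $i$ with $P_{i-1}\ne0$ and $P_i=0$. Choose a point at which $P_{i-1}$ is nonzero, and fix all variables other than $\vz=\vy|_{S_i}$ and $w=x_i$ to their values at that point. This turns $P_{i-1}$ into a nonzero polynomial $R(\vz,w)$, and it turns the identity $P_i=0$ into $R(\vz,Q(\vz))=0$.

For $j<i$, the restriction of $Q(\vy|_{S_j})$ depends on at most $|S_j\cap S_i|<r$ variables, so by Observation~\ref{obs:cost}(d) it has cost $O(b^{2r})=O(D^2)$. The remaining inputs of $P$ are $w$ and constants. By Observation~\ref{obs:cost}(b), $R$ has cost $O(sD^2)$, which is at most $D^4$ for large $s$. This contradicts Lemma~\ref{lem:hard}.
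\end{proof}

\section{Finer analysis of the main result}\label{sec:finer}

The proof is complete when field operations have unit cost. We now check that over $\mathbb{Q}$ the same algorithm is efficient in terms of bit operations, provided the hitting sets in the hypothesis are.

In Lemma~\ref{lem:hard} the points of $H$ then have $\poly(D)$ bits. The entries of the linear system are monomials of degree at most $nD^a$ in their coordinates, so they also have $\poly(D)$ bits. A rational linear system can be solved in time polynomial in its bit-length~\cite{Edm67}. Any nonzero solution will do, so we may clear denominators and take $Q$ with integer coefficients.

Thus each $G_{i+1}$ is computed in $\poly(s_i)$ bit operations, and its degree, its number of monomials and the bit-lengths of its integer coefficients are all $\poly(s_i)$. Consequently there is a constant $e$, independent of $i$, such that $G_{i+1}$ sends points with $B$-bit integer coordinates to points whose coordinates are integers of at most $s_i^eB$ bits. Take $A=\{0,1,\dots,s_L\}$. Since $s_0s_1\cdots s_{L-1}\le s_L$, all numbers that arise in evaluating $\Gamma$ on $A^{m_L}$ have $O(s_L^e\log s_L)$ bits. The hitting set is therefore listed in $\poly(s_L)=s^{\exp(O(\log^*s))}$ bit operations.

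\section{Open problems}

\begin{itemize}
\item Does the hypothesis of Theorem~\ref{thm:main} give hitting sets of size $\poly(s)$ for formulas and ABPs, as it does for circuits in characteristic zero~\cite{GKSS22}? Each of our rounds loses a constant factor in the exponent, and we need an unbounded number of rounds.
\item For formulas, does a saving of a factor $s^{o(1)}$ over the grid suffice for a comparable conclusion? Inequality~\eqref{eq:count} needs a polynomial saving if $a$ is to be a constant.
\end{itemize}

\end{document}
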